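\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dee}{\mathrm{d}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title{A one-variable proof of enhanced dissipation for passive scalars in shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gardner, Liss, and Mattingly \cite{GLM24} on enhanced dissipation by shear flows on $\T^2$ whose profile may have corners, cusps, and critical points of infinite order. We condition on all of the noise except for one Gaussian variable, which displaces the middle of a particle's vertical path and leaves its endpoints fixed. The final horizontal position is then a monotone function of this variable, and a change of variables bounds its law below by a multiple of Lebesgue measure. This gives the decay rate of \cite{GLM24} in every $L^p$, $1\le p\le\infty$, with or without horizontal diffusion, and under weaker hypotheses. The proof uses no control problem, change of measure, Malliavin calculus, or resolvent estimate.
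\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\T=\R/\Z$ and let $b\colon\T\to\R$ be continuous. A scalar $f$ that is carried by the shear flow $(b(y),0)$ on $\T^2$ and diffuses at the same time solves
\begin{equation}\label{eq:ADE}
\begin{cases}
\partial_t f+b(y)\partial_x f=\kappa\,\partial_{xx}f+\nu\,\partial_{yy}f,\\
f|_{t=0}=f_0,
\end{cases}
\end{equation}
where $\nu>0$ and $\kappa\ge0$. The two cases of interest are $\kappa=\nu$ and the hypoelliptic case $\kappa=0$. The flow has no effect on the average $\langle f\rangle(t,y)=\int_\T f(t,x,y)\,\dee x$, so we restrict attention to data with
\begin{equation}\label{eq:meanfree}
\langle f_0\rangle(y)=0\quad\text{for almost every }y\in\T.
\end{equation}
\emph{Enhanced dissipation} is the decay of such solutions in a time much shorter than $\nu^{-1}$.

If $b$ is smooth and $b'$ vanishes to maximal order $N$, the decay time is $\nu^{-\frac{N+1}{N+3}}$. Bedrossian and Coti Zelati \cite{BCZ17} proved this up to a logarithm by hypocoercivity. Proofs without the logarithm rest on resolvent estimates \cite{Wei21,CZG23}, H\"ormander's hypoellipticity \cite{ABN22}, or the Malliavin calculus \cite{Vil24}, and sharpness is shown in \cite{CZD21}. Gardner, Liss, and Mattingly \cite[Theorem~1]{GLM24} treated a class of profiles that may also have singular points and flat critical points. They showed that if $b$ changes by at least $\varphi(h)$ over a distance $h$, then the decay time is at most a constant times the solution $T_\nu$ of
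\[
T_\nu\,\varphi\big(\sqrt{\nu T_\nu}\big)=1.
\]
Their estimate holds in every $L^p$. To prove it, they steer two particles into each other with a two-stage feedback control and use Girsanov's theorem to turn the cost of the control into a total variation bound. Flat critical points need a separate control, and the cost is estimated through quantitative information on $b'$ near each type of exceptional point.

The purpose of this note is to reduce their theorem to a change of variables on an interval. As in \cite{GLM24}, we start from the representation $f(t,x,y)=\E f_0(x_t,y_t)$, where
\begin{equation}\label{eq:particles}
x_t=x-\int_0^t b(y_s)\,\dee s+\sqrt{2\kappa}\,W_t,\qquad y_t=y+\sqrt{2\nu}\,B_t,
\end{equation}
and $W,B$ are independent standard Brownian motions. We also take from \cite{GLM24} the idea of keeping only those paths that enter an interval of monotonicity of $b$, of length comparable to $\ell=\sqrt{\nu T_\nu}$, and stay there for a time comparable to $T_\nu$.

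Add to such a vertical path a tent function of time, of height $u\ell$. The final value of $y_t$ does not change. The final value of $x_t$ moves monotonically with $u$, and by the definition of $T_\nu$ it goes around the circle at least once while $u$ crosses a bounded interval. Now a Brownian path already contains this tent, with a Gaussian coefficient that is independent of the rest of the path. Integrating out that one coefficient shows that a fixed fraction of the law of the particle is uniform in $x$. By \eqref{eq:meanfree}, this fraction contributes nothing to $\E f_0(x_t,y_t)$, and decay follows.

The tools are classical. The tent and its coefficient come from L\'evy's construction of Brownian motion, and the passage from a lower bound on a kernel to a contraction is Doeblin's argument. Studying a functional along parallel lines in path space is the fibering method of Davydov and Lifshits \cite{DL84}, which was used in \cite{Lif82} to bound the densities of integral functionals of Brownian motion from above. Our calculus lemma is a one-sided relative of van der Corput's first derivative test. What we add is the observation that a single fiber gives a lower bound modulo one, at the right timescale, for all the profiles of \cite{GLM24} at once.

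Among other works on shear flows, two are close to ours. Villringer \cite{Vil24} also varies the noise so as to move $x_t$ and fix $y_t$. His variation is infinitesimal and has a random direction, so it requires inverse moments of the Malliavin determinant, which he obtains for smooth profiles with critical points of finite order. Liss and Luan \cite{LL26} freeze the noise and treat $\int_0^t b(y_s)\,\dee s$ as a phase depending on the initial height. This translates the whole path, and it yields mixing in negative norms, with enhanced dissipation used as an input.

For the $L^2$ estimate alone, the shortest earlier route that we know is spectral. It combines Wei's Gearhart--Pr\"uss theorem \cite[Theorem~1.3]{Wei21}, a resolvent bound for each Fourier mode \cite[Section~4]{Wei21} (see also \cite{CZG23}), and a nondegeneracy estimate for the profile. That route also reaches Weierstrass profiles, which ours does not, but it is tied to Hilbert space. The proof below has no counterpart of the semigroup theorem or the resolvent bound, and it gives $L^\infty$ and $L^2$ together. Beyond the representation formula, it uses two facts from probability: uncorrelated jointly Gaussian variables are independent, and Brownian motion stays in a given tube with positive probability. The streamline-wise and radial results of \cite[Theorems~2 and~3]{GLM24} are not considered here; for another approach to streamline-wise estimates, see \cite{He26}.

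\subsection*{Organization of the paper}

Section~\ref{sec:results} states the theorem and checks that it contains \cite[Theorem~1]{GLM24}. Section~\ref{sec:reduction} derives decay from a lower bound on the transition kernel, and Section~\ref{sec:proof} proves that lower bound.

\section{Assumptions and main results}\label{sec:results}

Functions on $\T$ are identified with $1$-periodic functions on $\R$, and ``monotone'' means nondecreasing or nonincreasing.

\subsubsection*{Enhanced dissipation under a monotonicity assumption}

\begin{assumption}\label{ass:b}
The function $b\colon\T\to\R$ is continuous. There are a constant $K\ge1$ and finitely many points that cut $\T$ into open arcs such that, on each arc, $b$ is $C^1$ and
\begin{equation}\label{eq:quasi}
m\le|b'|\le Km\quad\text{for some positive monotone function $m$ on that arc.}
\end{equation}
\end{assumption}

In particular, $b'$ has a fixed sign on each arc. At the ends of an arc, $m$ may tend to zero or to infinity at any rate.

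The strength of the shear is measured as in \cite{GLM24}. Let $\varphi\colon[0,h_0]\to[0,\infty)$ be continuous, nondecreasing, and positive on $(0,h_0]$, and suppose that each $y\in\T$ has a sign $\iota(y)\in\{1,-1\}$ with
\begin{equation}\label{eq:varphi}
|b(y+\iota(y)h)-b(y)|\ge\varphi(h)\quad\text{for all }h\in[0,h_0].
\end{equation}
Set
\begin{equation}\label{eq:Tnu}
T_\nu=\inf\{t\ge0: t\varphi(\sqrt{\nu t})=1\}.
\end{equation}
The map $h\mapsto h^2\varphi(h)$ is an increasing homeomorphism of $[0,h_0]$ onto $[0,\nu_0]$, where $\nu_0=h_0^2\varphi(h_0)$. Hence $T_\nu$ is finite exactly when $\nu\le\nu_0$, and then $\ell_\nu=\sqrt{\nu T_\nu}$ is determined by
\begin{equation}\label{eq:ellnu}
\ell_\nu^2\,\varphi(\ell_\nu)=\nu.
\end{equation}
It follows that $\nu T_\nu=\ell_\nu^2\to0$ as $\nu\to0$.

\begin{theorem}\label{thm:main}
Let $b$ satisfy Assumption~\ref{ass:b}, and let $\varphi$ and $T_\nu$ be as above. There is $c>0$, depending only on $b$ and $\varphi$, such that for all $\nu>0$, $\kappa\ge0$, $p\in[1,\infty]$, and $f_0\in L^p(\T^2)$ satisfying \eqref{eq:meanfree}, the solution of \eqref{eq:ADE} obeys
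\begin{equation}\label{eq:decay}
\|f(t)\|_{L^p}\le4e^{-ct/T_\nu}\|f_0\|_{L^p}\quad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\subsubsection*{Application to the profiles of Gardner, Liss, and Mattingly}

\begin{corollary}\label{cor:GLM}
Let $b\colon\T\to\R$ be continuous and smooth outside a finite set $\{\bar y_i\}$, with finitely many critical points $\{y_i\}$. Suppose that:
\begin{itemize}
\item[(a)] on each side of each $\bar y_i$, the function $|b'|$ has a limit in $(0,\infty]$, and it is monotone near $\bar y_i$ on that side if the limit is infinite;
\item[(b)] if $b'$ vanishes to infinite order at $y_i$, then $|b'|$ is monotone near $y_i$ on each side.
\end{itemize}
Then \eqref{eq:decay} holds for every $\varphi$ as in \eqref{eq:varphi}.
\end{corollary}

\begin{proof}
We check Assumption~\ref{ass:b}. The set $S=\{\bar y_i\}\cup\{y_i\}$ is nonempty because $b$ attains a maximum. Cut $\T$ at the points of $S$ and at the midpoints of the gaps between them. Each arc then has one endpoint $a\in S$, and on the part of the arc outside any neighborhood of $a$ the function $|b'|$ lies between two positive constants. Near $a$, it is monotone, or has a finite positive limit, or is comparable to a power of $|y-a|$ by Taylor's theorem. In each case it is comparable near $a$ to a positive monotone function. Continuing that function by a constant over the rest of the arc, and multiplying it by a small constant, gives \eqref{eq:quasi}.
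\end{proof}

\begin{remark}
Assumption~1 of \cite{GLM24} consists of the hypotheses of Corollary~\ref{cor:GLM} and three further inequalities on the increments and derivatives of $b$, two at points where $b'$ blows up and one at flat critical points. The conclusion of \cite[Theorem~1]{GLM24} is that $\nu T_\nu\to0$ and that \eqref{eq:decay} holds, with some constant in place of $4$, for $p=2$ and $\kappa=\nu$. Corollary~\ref{cor:GLM} therefore contains that theorem, along with its extensions to $L^p$ and to $\kappa=0$ in \cite[Remarks~2.2 and~2.3]{GLM24}. It also shows that the three inequalities can be dropped.
\end{remark}

\begin{remark}
Explicit rates are read off from \eqref{eq:ellnu} and $T_\nu^{-1}=\nu/\ell_\nu^2$. As $\nu\to0$, the choice $\varphi(h)=c_0h^{N+1}$ gives $T_\nu^{-1}\approx\nu^{\frac{N+1}{N+3}}$, and $\varphi(h)=c_0\exp(-h^{-q})$ gives $T_\nu^{-1}\approx\nu|\log\nu|^{2/q}$. These are the rates in \cite[Corollaries~1--3]{GLM24}.
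\end{remark}

\section{Reduction to a lower bound on the transition kernel}\label{sec:reduction}

Let $\Pt_t(x,y,\cdot)$ be the law on $\T^2$ of the point $(x_t,y_t)$ in \eqref{eq:particles}. The operators $\Pt_tf(x,y)=\E f(x_t,y_t)$ form a semigroup, and by the Feynman--Kac formula the solution of \eqref{eq:ADE} is $\Pt_tf_0$. For each realization of the noise, the map $(x,y)\mapsto(x_t,y_t)$ is a horizontal shear followed by a translation. Thus $\Pt_t$ preserves \eqref{eq:meanfree} and does not increase any $L^p$ norm. Its adjoint $\Pt_t^*$ is the semigroup of \eqref{eq:ADE} with $-b$ in place of $b$.

\begin{proposition}\label{prop:doeblin}
Let $\tau>0$ and $\epsilon\in(0,1)$. Suppose that, for each of the profiles $b$ and $-b$ and each $y\in\T$, there is a probability measure $\mu_y$ on $\T$ with
\begin{equation}\label{eq:minor}
\Pt_\tau(x,y,\dee x',\dee y')\ge\epsilon\,\dee x'\,\mu_y(\dee y')\quad\text{for all }x\in\T.
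\end{equation}
Then $\|\Pt_tf\|_{L^p}\le4e^{-\epsilon t/(2\tau)}\|f\|_{L^p}$ for all $t\ge0$, $p\in[1,\infty]$, and $f\in L^p(\T^2)$ with $\langle f\rangle=0$.
\end{proposition}

\begin{proof}
Let $p\ge2$, and choose a Borel representative of $f$ with $\langle f\rangle(y)=0$ for every $y$. The difference of the two sides of \eqref{eq:minor} is a nonnegative measure $Q\le\Pt_\tau(x,y,\cdot)$ of mass $1-\epsilon$. The right side of \eqref{eq:minor} integrates $f$ to zero, so by Cauchy--Schwarz, for almost every $(x,y)$,
\[
|\Pt_\tau f(x,y)|^2=\Big|\int f\,\dee Q\Big|^2\le(1-\epsilon)\,\Pt_\tau(|f|^2)(x,y).
\]
Taking $L^{p/2}$ norms gives $\|\Pt_\tau f\|_{L^p}\le e^{-\epsilon/2}\|f\|_{L^p}$. Iterating $\lfloor t/\tau\rfloor$ times proves the claim for $p\ge2$, with the constant $2$ in place of $4$.

For $p<2$, let $\psi$ belong to $L^{p'}$, where $p'$ is the conjugate exponent. Since $\langle\Pt_tf\rangle=0$, we have $\int\psi\,\Pt_tf=\int f\,\Pt_t^*(\psi-\langle\psi\rangle)$. The claim follows from the first case applied to $\Pt_t^*$ and the bound $\|\psi-\langle\psi\rangle\|_{L^{p'}}\le2\|\psi\|_{L^{p'}}$.
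\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need one lemma. It concerns a point that winds around the circle at a speed comparable to a monotone function, and bounds from below the time it spends in any set. The size of the speed plays no role, which is why cusps and flat points need no separate treatment.

\begin{lemma}\label{lem:wrap}
Let $F\in C^1([0,5])$ satisfy $M\le|F'|\le KM$ for a positive monotone function $M$, and suppose that $|F(u+4)-F(u)|\ge1$ for $u=0$ and $u=1$. Then every $1$-periodic Borel function $w\ge0$ satisfies
\[
\int_\T w(x)\,\dee x\le K\int_0^5w(F(u))\,\dee u.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $5-u$ if necessary, we may assume that $M$ is nondecreasing. Replacing $F$ and $w$ by $-F$ and $w(-\,\cdot)$ if necessary, we may assume that $F'>0$. Then $F'(u)\le KF'(v)$ whenever $u\le v$. For $v\in[4,5]$, the full period $[F(v)-1,F(v)]$ lies in $F([0,v])$, so
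\begin{align*}
\int_\T w(x)\,\dee x&=\int_0^5w(F(u))\,\one_{[0,1]}\big(F(v)-F(u)\big)\,F'(u)\,\dee u\\
&\le K\int_0^5w(F(u))\,\one_{[0,1]}\big(F(v)-F(u)\big)\,F'(v)\,\dee u.
\end{align*}
Integrate over $v\in[4,5]$ and use that $\int_4^5\one_{[0,1]}(F(v)-F(u))\,F'(v)\,\dee v\le1$ for every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\nu>\nu_0$, then $T_\nu=\infty$ and \eqref{eq:decay} holds because $\Pt_t$ does not increase $L^p$ norms. So let $\nu\le\nu_0$, and fix a starting point $(x,y)$. We will prove \eqref{eq:minor}.

\medskip
\textbf{Step 1} (choice of scales): Fix $\ell_0\in(0,h_0]$ such that every arc in Assumption~\ref{ass:b} has length at least $14\ell_0$, and put
\[
\ell=\min(\ell_\nu,\ell_0),\qquad T=\frac1{\varphi(\ell)},\qquad\theta=\frac{\nu T}{\ell^2}.
\]
For small $\nu$ this just says $\ell=\ell_\nu$, $T=T_\nu$, and $\theta=1$. For all $\nu\le\nu_0$, \eqref{eq:ellnu} gives
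\[
1\le\theta\le\Theta:=\frac{\nu_0}{\ell_0^2\varphi(\ell_0)}\qquad\text{and}\qquad T=\frac{\theta\ell^2}{\nu}\le\Theta T_\nu.
\]
Choose $\sigma\in\{1,-1\}$ so that the open interval $I$ between $y$ and $y+7\sigma\ell$ lies in a single arc. Since $b$ is monotone on $I$, applying \eqref{eq:varphi} with $h=\ell$ at the midpoint of $z$ and $z'$ shows that
\begin{equation}\label{eq:gap}
T|b(z)-b(z')|\ge1\quad\text{whenever }z,z'\in I\text{ and }|z-z'|\ge2\ell.
\end{equation}

\textbf{Step 2} (splitting off one Gaussian variable): Write $y_{sT}=y+\sigma\ell Z_s$ for $0\le s\le3$, so that $Z$ is a Brownian motion with $\E Z_sZ_{s'}=2\theta\min(s,s')$. Define
\[
g(s)=\max(1-|s-2|,0),\qquad\xi=Z_2-\tfrac12(Z_1+Z_3),\qquad\beta_s=Z_s-\xi g(s).
\]
Then $\E\,\xi Z_s=\theta g(s)$ and $\E\,\xi^2=\theta$, so $\E\,\xi\beta_s=0$ for all $s$. Hence $\xi$ is a centered Gaussian variable independent of $(\beta,W)$. Its density on $[0,5]$ is at least $\gamma=(2\pi\Theta)^{-1/2}e^{-25/2}$.

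Let $A$ be the event that $0<\beta_s<2$ for all $s\in[1,3]$. If $|Z_s-1|<\frac13$ on $[1,3]$, then $|\xi|<\frac23$ and $A$ occurs. Since $(Z_s)$ has the law of $(B_{2\theta s})$,
\[
\P(A)\ge\alpha:=\P\big(|B_s-1|<\tfrac13\text{ for all }s\in[2,6\Theta]\big)>0.
\]

\textbf{Step 3} (dependence of the endpoint on $\xi$): Set $z_s(u)=y+\sigma\ell(\beta_s+ug(s))$. Because $g(3)=0$, the final height $y_{3T}=y+\sigma\ell\beta_3$ depends only on $\beta$. The final horizontal position is $x_{3T}=F(\xi)$, where the function
\[
F(u)=x+\sqrt{2\kappa}\,W_{3T}-T\int_0^3b(z_s(u))\,\dee s
\]
depends only on $(\beta,W)$. We claim that on $A$ it satisfies the hypotheses of Lemma~\ref{lem:wrap}.

For $s\le1$, the point $z_s(u)$ does not depend on $u$. For $s\in[1,3]$ and $u\in[0,5]$, it stays in a compact subset of $I$, where $b'$ is continuous and has a fixed sign. So $F\in C^1([0,5])$, and \eqref{eq:quasi} gives
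\[
M(u)\le|F'(u)|\le KM(u),\qquad\text{where}\quad M(u)=T\ell\int_1^3m(z_s(u))\,g(s)\,\dee s>0.
\]
The function $M$ is monotone, because $m$ is monotone and all the points $z_s(u)$ move in the same direction as $u$ grows. Finally, $g\ge\frac12$ on $[\frac32,\frac52]$, so $|z_s(u+4)-z_s(u)|\ge2\ell$ for these $s$. By \eqref{eq:gap} and the monotonicity of $b$ on $I$,
\[
|F(u+4)-F(u)|\ge\int_{3/2}^{5/2}T\,\big|b(z_s(u+4))-b(z_s(u))\big|\,\dee s\ge1\qquad\text{for }u=0,1.
\]
This proves the claim.

\medskip
\textbf{Step 4} (conclusion): Let $w\ge0$ be a Borel function on $\T^2$. We integrate first in $\xi$ with $(\beta,W)$ fixed, and then apply Lemma~\ref{lem:wrap} to $w(\,\cdot\,,y_{3T})$:
\[
\E\,w(x_{3T},y_{3T})\ge\gamma\,\E\Big[\one_A\int_0^5w(F(u),y_{3T})\,\dee u\Big]\ge\frac\gamma K\,\E\Big[\one_A\int_\T w(x',y_{3T})\,\dee x'\Big].
\]
This gives \eqref{eq:minor} with $\tau=3T$, $\epsilon=\alpha\gamma/K$, and $\mu_y$ the law of $y_{3T}$ modulo one conditioned on $A$. The constant $\epsilon$ depends only on $K$ and $\Theta$, and the argument applies unchanged to $-b$. Since $\tau\le3\Theta T_\nu$, Proposition~\ref{prop:doeblin} yields \eqref{eq:decay} with $c=\epsilon/(6\Theta)$.
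\end{proof}

\end{document}
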